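# LIKELIHOOD INFERENCE ON HIGH-DIMENSIONAL SIZE-AND-SHAPE SPACES HAS NO SPURIOUS MAXIMA

Claude

*Autonomous unpublished manuscript*

A configuration of landmarks in $m$ dimensions is observed $n$ times, with Gaussian noise and after unknown orthogonal transformations. The likelihood of the mean size-and-shape is a product of hypergeometric functions of matrix argument, and is not log-concave. We prove that the expected log-likelihood nevertheless has no local maximum other than the true size-and-shape, in every dimension and at every noise level. Once $n$ exceeds a constant multiple of the number of landmarks, the sample likelihood also has a single local maximum with high probability, and the EM algorithm converges to it from almost every starting point. In high noise the required sample size is of the smallest order at which the configuration can be estimated at all. Minimax error bounds and an efficient limit theory in growing dimension are obtained.

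**1. Introduction.** Estimating a mean configuration from landmarks recorded in arbitrary frames is the basic problem of shape analysis, and the number of landmarks is often large. Dryden [4] developed likelihood approximations for high-dimensional data on spheres and shape spaces. In his application the orientations are fixed by a prior registration, and he asks for further theory when the dimension $p$ grows and $n/p$ tends to infinity or to a constant. We treat the orientations as unknown and study the exact likelihood in both regimes.

Consider the Gaussian perturbation model [9]

$$Y_i=\mu g_i+\sigma Z_i,\qquad i=1,\dots,n. \tag{1}$$

Here $\mu$ is a $p\times m$ mean configuration with singular values $s_1\ge\dots\ge s_m$, the $g_i$ are unknown orthogonal matrices, and the $Z_i$ are independent standard Gaussian matrices. Least squares Procrustes analysis is inconsistent in this model, in general [14, 16]. The consistent alternative is to integrate out the $g_i$. The resulting likelihood is classical [10], and it is maximized in practice by the EM algorithm [5]. The question is whether this procedure finds the right maximum.

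We show that it does. Our main result, Theorem 4.4, says that if

$$n\ge Cp\,(1+\sigma^4/s_m^4), \tag{2}$$

then with probability at least $1-2e^{-p}$ the likelihood has exactly one local maximum up to orthogonal transformation, and EM converges to it from almost every starting point. The constant $C$ depends only on $m$ and on an upper bound for the aspect ratio $s_1/s_m$. It is the same for all noise levels and all numbers of landmarks.

The closest earlier result is due to Fan, Lederman, Sun, Wang and Xu ([6], Example 2.14), who showed that the *expected* log-likelihood of this model has no spurious maxima when the noise is *sufficiently high*. Ling [17] analyzed the least squares criterion when the noise is low. Pumir, Singer and Boumal [21] bypassed the likelihood with a moment estimator that is optimal up to constants. For other groups, including cyclic shifts, spurious maxima do occur [6, 7].

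To our knowledge, results at all noise levels were known only for $m=1$, where (1) is a symmetric mixture of two Gaussians. The population case was settled in [3, 23]. Mei, Bai and Montanari [19] treated $n\ge Cp\log p$, with $C$ depending on the signal. Wu and Zhou [22] proved convergence of EM from a small random start, with an iteration bound, under a condition which exceeds (2) by logarithmic factors. So condition (2) is new even for $m=1$.

In Section 2 we review the likelihood and deduce from an integral of Kaneko that its logarithm is concave in the Gram matrix of the configuration. This does not settle the problem, because Gram matrices of rank at most $m$ do not form a convex set. In Section 3 we overcome the rank constraint for the expected log-likelihood. Section 4 treats finite samples, Section 5 concerns inference, and Section 6 discusses what remains open.

**2. The size-and-shape likelihood.**

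2.1. *The model.* Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $\beta=\dim_{\mathbb R}\mathbb K$, and let $G$ be $O(m)$ or $U(m)$, respectively. We take $\mu\in\mathbb K^{p\times m}$ with $p\ge m$, and $g_i\in G$. The real case gives reflection size-and-shape in $\mathbb R^m$. The complex case with $m=1$ gives ordinary size-and-shape in the plane. Location is removed by orthonormal contrasts, so there are $p+1$ landmarks.

Write $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^*B$, with norm $|A|$. The operator norm is $\|A\|$, and the $m$th singular value is $\tau(A)$. A standard Gaussian matrix has independent $N(0,1)$ real coordinates. The value of a quadratic form $q$ at $V$ is $q[V]$. The Procrustes distance is $d(\theta,\mu)=\min_{g\in G}|\theta g-\mu|$.

With $dg$ the Haar probability measure, put

$$\psi(F)=\log\int_G e^{\langle F,g\rangle}\,dg,\qquad F\in\mathbb K^{m\times m}.$$

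Then $\bar g(F)=\nabla\psi(F)$ and $\Gamma(F)=\nabla^2\psi(F)$ are the mean and covariance of the matrix Fisher distribution on $G$ with parameter $F$.

By scaling we take $\sigma=1$ in all formulas and proofs, restoring it in the statements of theorems. Let $P_\theta$ be the law of $\theta g+Z$ for Haar distributed $g$. Its density with respect to $P_0$ is $\exp\{\psi(\theta^*Y)-|\theta|^2/2\}$. This depends only on the orbit $YG$, whose distribution does not involve $g$. So, whatever the $g_i$, the log-likelihood of the observed size-and-shapes and the EM map are

$$\ell_n(\theta)=\frac1n\sum_{i=1}^n\psi(\theta^*Y_i)-\frac{|\theta|^2}2,\qquad T_n(\theta)=\frac1n\sum_{i=1}^nY_i\,\bar g(\theta^*Y_i)^*=\theta+\nabla\ell_n(\theta).$$

Neither changes when $Y_i$ is replaced by $Y_ig$, so we assume that $Y_i=\mu+Z_i$. Write $Y=\mu+Z$ for a generic observation and $\ell=E\ell_n$. Both $\ell_n$ and $\ell$ are constant on each orbit $\theta G$.

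A point is *second-order critical* if the gradient vanishes there and the Hessian is negative semidefinite. Every local maximum has this property. The global maximum of $\ell_n$ is attained, since $\psi(F)\le\sqrt m\,|F|$.

2.2. *Hypergeometric functions.* Put $\alpha=2/\beta$. For an $m\times m$ matrix $X$ define

$${}_rF_s(a;b;X)=\sum_\kappa\frac{(a_1)_\kappa\cdots(a_r)_\kappa}{(b_1)_\kappa\cdots(b_s)_\kappa}\frac{C_\kappa(X)}{|\kappa|!},\qquad (a)_\kappa=\prod_{(i,j)\in\kappa}\Big(a+j-1-\frac{i-1}\alpha\Big).$$

The sum is over partitions with at most $m$ parts. The $C_\kappa$ are the Jack polynomials with parameter $\alpha$ in the eigenvalues of $X$, normalized so that those of degree $k$ sum to $(\operatorname{tr}X)^k$. Their coefficients are nonnegative.

THEOREM 2.1 ([11], [13]). (i) *We have $\psi(F)=\Psi(F^*F)$, where $\Psi=\log\Phi$ and $\Phi(X)={}_0F_1(m/\alpha;X/4)$.*

(ii) *For $N\ge1$ let*

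$$J_N(X)=\int_{[0,1]^N}\prod_{l=1}^N\det(t_lI+X)\prod_{k<l}|t_l-t_k|^{2\alpha}\,dt.$$

*Then $J_N(X)/J_N(0)={}_2F_1\big(-N,\,N-1+(m+1)/\alpha;\,m/\alpha;\,-X\big)$.*

The function $\Phi$ is entire and is at least 1 on the cone of positive semidefinite Hermitian matrices. Hence $\Psi$ is analytic near this cone. The next proof combines the usual hard-edge limit of (ii) (see [8], Chapter 13) with Prékopa's theorem [20] that marginals of log-concave functions are log-concave.

PROPOSITION 2.2. *The function $\Psi$ is concave on the positive semidefinite cone.*

PROOF. Put $\Phi_N(X)=J_N(X/(4N^2))/J_N(0)$. Its series is that of $\Phi$ with the $\kappa$th term multiplied by

$$(-1)^{|\kappa|}(-N)_\kappa\,(N-1+(m+1)/\alpha)_\kappa\,N^{-2|\kappa|}.$$

This factor tends to 1. It vanishes unless $\kappa_1\le N$, and so is bounded by $C^{|\kappa|}$, with $C$ depending only on $m$. By dominated convergence, $\Phi_N(X)\to\Phi(X)$ for every complex matrix $X$.

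By symmetry, $J_N$ is $N!$ times the integral over the convex set $0<t_1<\dots<t_N<1$. On this set the integrand is jointly log-concave in $(X,t)$ for $X\ge0$. Hence $\log\Phi_N$ is concave, and so is its limit. □

Define

$$D(F)=2\nabla\Psi(F^*F),\qquad B(F)=-\nabla^2\Psi(F^*F).$$

Thus $D(F)$ is a Hermitian matrix and $B(F)$ is a nonnegative quadratic form. The chain rule gives

$$\bar g(F)=FD(F),\qquad \Gamma(F)[E]=\langle ED(F),E\rangle-B(F)[F^*E+E^*F]. \tag{3}$$

LEMMA 2.3. (i) *The form $\Gamma(F)$ is positive definite. With $\tau=\tau(F)$,*

$$0<D(F)\le\frac{\tanh\tau}{\tau}I\le I,\qquad \operatorname{tr}\Gamma(F)\ge\operatorname{sech}^2\tau.$$

(ii) *The functions $B$, $D$ and $\Gamma$ are bounded, and $D$ and $\Gamma$ are Lipschitz, with constants depending only on $m$.*

PROOF. (i) The group $G$ lies in no affine hyperplane, so $\Gamma>0$. Then $D>0$ by (3).

By equivariance we may take $F=\operatorname{diag}(f_j)$ with $f_j\ge0$. Then $D$ commutes with all diagonal sign matrices and is diagonal. Let $x=\operatorname{Re}g_{jj}$. Averaging over a change of sign of the $j$th row of $g$ gives

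$$f_jD_{jj}=Ex=E[x\tanh(f_jx)]\le\tanh f_j.$$

This bounds $D$, by continuity if $f_j=0$. It also gives $\operatorname{tr}\Gamma=m-|\bar g|^2\ge\sum_j\operatorname{sech}^2f_j$.

(ii) Let $X\ge0$, let $H$ be Hermitian with $\|H\|\le1$, and let $z\in\mathbb C$ with $|z|\le1$. For $A\ge0$, expansion in principal minors in an eigenbasis of $A$ shows that $|\det(A+zH)|\le\det(A+I)$. Apply this, after scaling, inside $J_N$ and let $N\to\infty$. Since $D\le I$,

$$|\Phi(X+zH)|\le\Phi(X+I)\le e^{m/2}\Phi(X).$$

Cauchy's estimates now bound $\nabla\Phi/\Phi$ and $\nabla^2\Phi/\Phi$, and hence $B$.

The form $\Gamma$ and its derivative are cumulants of a bounded random variable, so they are bounded. Finally, the derivative of $\langle D(F),H\rangle$ in the direction $E$ is $-2$ times the $B(F)$-inner product of $F^*E+E^*F$ and $H$. By (3), $B(F)[F^*E+E^*F]\le|E|^2$. The Cauchy–Schwarz inequality therefore bounds this derivative by $C|E||H|$. □

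2.3. *Gram matrices.* We have $\ell_n(\theta)=f_n(\theta\theta^*)$, where

$$f_n(M)=\frac1n\sum_i\Psi(Y_i^*MY_i)-\frac12\operatorname{tr}M$$

is concave on the cone of $p\times p$ matrices $M\ge0$. Put

$$A_n(\theta)=2\nabla f_n(\theta\theta^*)=\frac1n\sum_iY_iD(\theta^*Y_i)Y_i^*-I,\qquad A(\theta)=EA_n(\theta).$$

Then $\nabla\ell_n(\theta)=A_n(\theta)\theta$, and

$$\begin{aligned}\nabla^2\ell_n(\theta)[V]&=\frac1n\sum_i\Gamma(\theta^*Y_i)[V^*Y_i]-|V|^2\\&=\langle V,A_n(\theta)V\rangle-\frac1n\sum_iB(\theta^*Y_i)\big[Y_i^*(\theta V^*+V\theta^*)Y_i\big].\end{aligned} \tag{4}$$

Concavity gives

$$f_n(M)-f_n(\theta\theta^*)\le\tfrac12\langle A_n(\theta),M-\theta\theta^*\rangle\qquad\text{for all }M\ge0. \tag{5}$$

Taking expectations gives the corresponding formulas for $\ell$ and $A$.

We also need a standard comparison of configurations with their Gram matrices (cf. [21], Section 3). Say that $\theta_1$ is *aligned* with $\theta_0$ if $\theta_0^*\theta_1$ is Hermitian and positive semidefinite. Every orbit contains such a point, and then $|\theta_1-\theta_0|=d(\theta_1,\theta_0)$.

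LEMMA 2.4. (i) *If $\theta^*V$ is Hermitian, then $|\theta V^*+V\theta^*|^2\ge2|\theta V^*|^2\ge2\tau(\theta)^2|V|^2$.*

(ii) *If $\Delta=\theta_1\theta_1^*-\theta_0\theta_0^*$, then $\tau(\theta_0)^2d(\theta_1,\theta_0)^2\le2|\Delta|^2$ and $d(\theta_1,\theta_0)^4\le2m|\Delta|^2$.*

PROOF. The left side in (i) equals $2|\theta V^*|^2+2\operatorname{tr}(\theta^*V)^2$.

For (ii), align $\theta_1$ with $\theta_0$ and put $V=\theta_1-\theta_0$ and $\theta=(\theta_0+\theta_1)/2$. Then $\Delta=\theta V^*+V\theta^*$ and $\theta^*V$ is Hermitian. Also $4\theta^*\theta$ dominates both $\theta_0^*\theta_0$ and $V^*V$. Apply (i). □

**3. The expected log-likelihood.** In this section $|\theta|,|\mu|\le R$ and $\Delta=\mu\mu^*-\theta\theta^*$, a matrix of rank at most $2m$. The positive constants $c$ and $C$ depend only on $m$ and $R$, and in particular not on $p$. Define

$$Q(\theta)=E\big[\bar g(\theta^*Y)\bar g(\theta^*Y)^*\big].$$

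LEMMA 3.1. (i) $\ell(\mu)-\ell(\theta)\ge c|\Delta|^2$.

(ii) $Q(\theta)\ge c\,\theta^*\theta$.

(iii) *If $\Pi$ is an orthogonal projection with $\Pi\mu=0$, then $\Pi\nabla\ell(\theta)=-\Pi\theta Q(\theta)$.*

(iv) $\nabla^2\ell(\theta)[V]\le-c|\theta V^*+V\theta^*|^2+C|\Delta||V|^2$ *for all $V$.*

PROOF. Let $q_\theta$ be the density of $P_\theta$, and let $E_\theta$ denote expectation under $P_\theta$.

(i) The left side is the Kullback–Leibler divergence of $P_\mu$ from $P_\theta$, so it is at least $h^2=\int(\sqrt{q_\mu}-\sqrt{q_\theta})^2$. For a unit vector $u$ put $\varphi=|u^*Y|^2$. By Cauchy–Schwarz,

$$(u^*\Delta u)^2=(E_\mu\varphi-E_\theta\varphi)^2\le2h^2(E_\mu\varphi^2+E_\theta\varphi^2)\le Ch^2.$$

Now use $|\Delta|^2\le2m\|\Delta\|^2$.

(ii) By (3), $b^*Q(\theta)b=E|D(\theta^*Y)Y^*\theta b|^2$. For suitable constants, the events $|\theta^*Y|\le C$ and $|Y^*\theta b|\ge c|\theta b|$ each have probability at least $3/4$. By Lemma 2.3 and continuity, $D(F)\ge cI$ for bounded $F$.

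(iii) Let $e$ run over an orthonormal basis of $\mathbb K^{p\times m}$. Let $\operatorname{cov}$ refer to the matrix Fisher distribution with parameter $\theta^*Y$, whose mean is $\bar g$. Gaussian integration by parts gives

$$E\langle V,Z\bar g^*\rangle=E\sum_e\operatorname{cov}\big(\langle e,Vg\rangle,\langle e,\theta g\rangle\big)=\langle V,\theta\rangle-E\langle V\bar g,\theta\bar g\rangle.$$

Thus $E[Z\bar g^*]=\theta-\theta Q(\theta)$, and $\nabla\ell(\theta)=\mu E[\bar g^*]-\theta Q(\theta)$.

(iv) First suppose that $\mu=\theta$. The inequality follows by applying (i) at $\theta+rV$ and letting $r\to0$.

By (4), replacing the true mean $\theta$ by $\mu$ changes the Hessian by $E_\mu\varphi-E_\theta\varphi$, where $\varphi=\Gamma(\theta^*Y)[V^*Y]\le|V^*Y|^2$. Let $P_0'$ project onto the span of the columns of $\mu$ and $\theta$. Since $\nabla\Psi$ is bounded,

$$|\log(q_\mu/q_\theta)|\le C|\Delta|(1+|P_0'Y|^2).$$

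Now $|q_\mu-q_\theta|\le|\log(q_\mu/q_\theta)|(q_\mu+q_\theta)$ and $P_0'$ has rank at most $2m$. So the change is at most $C|\Delta||V|^2$. □

The next result is the main step. For concave functions of $\theta\theta^*$ it is known that a rank-deficient second-order critical point is a global maximum [2, 12]. Points of full rank are handled here by Lemma 3.1(iii), which forces their columns towards those of $\mu$. We balance the two effects according to the size of $\tau(\theta)$.

PROPOSITION 3.2. *Let $\delta\ge0$. Suppose that $\nabla^2\ell(\theta)[V]\le\delta|V|^2$ for all $V$, and that some Hermitian matrix $\hat A$ satisfies $\hat A\theta=0$ and $\|\hat A-A(\theta)\|\le\delta$. Then $|\Delta|\le C\delta$.*

PROOF. Write $\tau=\tau(\theta)$ and choose a unit vector $v$ with $|\theta v|=\tau$. Take $V=uv^*$ in (4), where $u$ is any unit vector. As $B$ is bounded,

$$u^*A(\theta)u\le\delta+C\,E\big[|Y^*\theta v|^2|Y^*u|^2\big]\le\delta+C\tau^2.$$

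Hence $\hat A\le C(\delta+\tau^2)I$.

Let $P$ project onto the orthogonal complement of the columns of $\theta$. Then $\hat A=P\hat AP$, so $\langle\hat A,\Delta\rangle=\langle P\mu,\hat AP\mu\rangle$. Lemma 3.1(i) and (5) give

$$c|\Delta|^2\le\langle A(\theta),\Delta\rangle\le C\delta|\Delta|+C(\delta+\tau^2)|P\mu|^2. \tag{6}$$

If $\tau^2\le\delta$, the result follows from (6), because $|P\mu|^2=\operatorname{tr}(P\Delta P)\le C|\Delta|$.

Now let $\tau^2>\delta$, so that $\theta$ has rank $m$. Let $P_1$ project onto an $m$-dimensional space containing the columns of $\mu$. Put $\Pi=I-P_1$ and $Q=Q(\theta)$. Lemma 3.1(iii) and (ii) give, respectively,

$$\Pi\theta=\Pi(\hat A-A(\theta))\theta Q^{-1},\qquad \|\theta Q^{-1}\|^2\le C\|Q^{-1}\|\le C/\tau^2.$$

Therefore $|\Pi\theta|\le C\delta/\tau$. Since $P_1$ and $I-P$ both have rank $m$,

$$|PP_1|=|\Pi(I-P)|\le|\Pi\theta|/\tau\le C\delta/\tau^2.$$

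Next, $\mu\mu^*=P_1(\theta\theta^*+\Delta)P_1$ and $PP_1\theta=-P\Pi\theta$. Hence

$$|P\mu|^2\le|\Pi\theta|^2+|PP_1|^2\|\Delta\|\le C\frac{\delta^2}{\tau^2}+C\frac{\delta^2}{\tau^4}|\Delta|.$$

Substituting in (6) and using $\delta<\tau^2$ gives $|\Delta|^2\le C(\delta^2+\delta|\Delta|)$, as required. □

THEOREM 3.3. *Let $p\ge m\ge1$ and $\sigma>0$, and let $\mu$ have any rank. The second-order critical points of the expected log-likelihood are exactly the points of the true orbit $\mu G$.*

PROOF. The points of $\mu G$ are global maxima. Conversely, at a second-order critical point apply Proposition 3.2 with $\delta=0$ and $\hat A=A(\theta)$. This gives $\theta\theta^*=\mu\mu^*$, so $\theta\in\mu G$. □

**4. The sample log-likelihood.** Throughout this section $t>0$, $n\ge p+t$ and

$$\varepsilon=\sqrt{(p+t)/n}.$$

4.1. *Deviation bounds.*

LEMMA 4.1. *With probability at least $1-e^{-t}$, for all unit vectors $u$ and all nonempty $S\subseteq\{1,\dots,n\}$,*

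$$\frac1n\sum_{i\in S}|u^*Z_i|^2\le C\{\varepsilon^2+\rho\log(e/\rho)\},\qquad\rho=|S|/n,$$

*where $C$ depends only on $m$.*

PROOF. If $|S|=k$, the $p\times mk$ Gaussian matrix $[Z_i]_{i\in S}$ has norm at most $2(\sqrt p+\sqrt{mk})+x$, except with probability $e^{-x^2/2}$. Take $x^2/2=t+k+k\log(en/k)$ and sum over $S$. □

LEMMA 4.2. *Let $|\mu|\le R$. With probability at least $1-e^{-t}$, for all $|\theta|\le R$,*

$$\|A_n(\theta)-A(\theta)\|\le C\varepsilon,\qquad\|\nabla^2\ell_n(\theta)-\nabla^2\ell(\theta)\|\le C\varepsilon,$$

*where $C$ depends only on $m$ and $R$.*

PROOF. Each norm is at most twice the largest absolute value of the quadratic form on a fixed $1/4$-net of the unit sphere. The net may be taken to have at most $9^{2pm}$ points.

Fix a point of the net. By Lemma 2.3 and (4), the quadratic form is a sum of boundedly many terms

$$W(\theta)=\frac1n\sum_i\big\{\xi_iw(\theta^*Y_i)-E[\xi_iw(\theta^*Y_i)]\big\}.$$

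Here $w$ is bounded and Lipschitz. The variable $\xi_i$ is a product of two linear functions of $Y_i$ with bounded means and variances, and does not depend on $\theta$. It suffices to bound $W^+=\sup_{|\theta|\le R}W(\theta)$, since $w$ may be replaced by $-w$.

We use Maurer's contraction inequality [18]. It states that if $|a_i(\theta)-a_i(\theta')|\le|\phi_i(\theta)-\phi_i(\theta')|$ for real $a_i$ and vector-valued $\phi_i$, then

$$E\sup_\theta\sum_i\eta_ia_i(\theta)\le\sqrt2\,E\sup_\theta\sum_i\langle\Xi_i,\phi_i(\theta)\rangle.$$

The $\eta_i$ and the real coordinates of the $\Xi_i$ are independent random signs. Symmetrize, and apply this conditionally on the data with $\phi_i(\theta)=C|\xi_i|\theta^*Y_i$. We obtain

$$EW^+\le\frac{CR}n\,E\Big|\sum_i|\xi_i|Y_i\Xi_i^*\Big|\le\frac C{\sqrt n}\big(E[\xi_1^2|Y_1|^2]\big)^{1/2}\le C\sqrt{p/n}.$$

As $w$ is bounded, the $i$th increment of the Doob martingale of $W^+$ is at most $C(|\xi_i|+E|\xi_i|)/n$ in absolute value. The variable $\xi_i$ is subexponential and independent of the past. So the conditional moment generating function of the increment is at most $\exp(C\lambda^2/n^2)$ for $|\lambda|\le cn$. Chernoff's bound gives

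$$P\big\{W^+>EW^++C(\sqrt{x/n}+x/n)\big\}\le e^{-x}.$$

Take $x$ to be a large multiple of $p+t$ and use a union bound. □

4.2. *Accuracy of local maxima.* The first result needs no lower bound on the signal.

THEOREM 4.3. *Suppose that $s_1\le L\sigma$. With probability at least $1-2e^{-t}$, every second-order critical point $\theta$ of $\ell_n$ satisfies*

$$|\theta\theta^*-\mu\mu^*|\le C\sigma^2\varepsilon,\qquad d(\theta,\mu)\le C\sigma\min\{\varepsilon^{1/2},\ \varepsilon\sigma/s_m\},$$

*where $C$ depends only on $m$ and $L$.*

PROOF. Since $|\bar g|\le\sqrt m$, Cauchy–Schwarz gives

$$|T_n(\theta)|^2\le m\Big\|\frac1n\sum_iY_iY_i^*\Big\|\qquad\text{for all }\theta. \tag{7}$$

On the event of Lemma 4.1, therefore, $\mu$ and all critical points lie in a ball whose radius $R$ depends only on $m$ and $L$. On the event of Lemma 4.2, Proposition 3.2 applies with $\hat A=A_n(\theta)$ and $\delta=C\varepsilon$. This gives the first bound, and Lemma 2.4(ii) gives the second. □

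These rates are optimal in the real case with $p>m$ and $s_m\le\sigma$. Indeed, let $\mu$ have orthogonal columns, reveal the first $m-1$ of them, and take $g_i=\operatorname{diag}(1,\dots,1,\pm1)$. What remains is a symmetric two-component mixture in dimension $p-m+1$. By [22], Section 1.2, its minimax risk for $n\gtrsim p$ is of order

$$\min\{s_m,\ \sigma^2s_m^{-1}\sqrt{p/n}\}.$$

In particular, the error cannot be made small relative to $s_m$ unless $n$ is at least of order $p\sigma^4/s_m^4$.

4.3. *Uniqueness and convergence of EM.*

THEOREM 4.4. *For every $m\ge1$ and $L\ge1$ there is a constant $C$ with the following property. Suppose that $s_m>0$, that $s_1\le L\max(s_m,\sigma)$, and that*

$$n\ge C(p+t)(1+\sigma^4/s_m^4).$$

*Then with probability at least $1-2e^{-t}$:*

(i) *the second-order critical points of $\ell_n$ form a single orbit $\hat\theta G$, which is the set of maximum likelihood estimates;*

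(ii) *for Lebesgue almost every starting point, the EM iterates converge to a point of $\hat\theta G$.*

PROOF. A global maximum exists, so for (i) it suffices to show that all second-order critical points lie in one orbit. We distinguish two cases, using a threshold $K\ge1$ which depends only on $m$ and is chosen in the second case.

*Case 1: $s_m<K$.* Here $s_1\le LK$, and we work on the events used for Theorem 4.3. Let $\theta_0$ and $\theta_1$ be second-order critical, with $\theta_1$ aligned with $\theta_0$. Put $V=\theta_1-\theta_0$ and $\theta_r=\theta_0+rV$ for $0\le r\le1$. Then $\theta_r^*V$ is Hermitian.

Theorem 4.3 and Lemma 2.4(ii) give $|V|^2\le C\varepsilon$. Also

$$\theta_r\theta_r^*=(1-r)\theta_0\theta_0^*+r\theta_1\theta_1^*-r(1-r)VV^*.$$

Hence $|\theta_r\theta_r^*-\mu\mu^*|\le C\varepsilon$, and $\tau(\theta_r)^2\ge s_m^2-C\varepsilon$ by Weyl's inequality. Lemmas 4.2, 3.1(iv) and 2.4(i) now give

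$$\nabla^2\ell_n(\theta_r)[V]\le-(cs_m^2-C\varepsilon)|V|^2.$$

The condition on $n$ makes the bracket positive. But the derivative of $\ell_n(\theta_r)$ vanishes at both $r=0$ and $r=1$. Therefore $V=0$.

*Case 2: $s_m\ge K$.* We work on the event of Lemma 4.1, and all constants depend only on $m$. We show that every second-order critical point $\theta$ maximizes $f_n$ over the whole cone. This parallels the use of dual certificates for the least squares criterion in [17].

Let the columns of $U$ be an orthonormal basis for the column space of $\mu$, and put $\tau_i=\tau(\theta^*Y_i)$. Take $V=UE$ in the first line of (4) and sum over an orthonormal basis $E$ of $\mathbb K^{m\times m}$. For each $i$, the sum of the terms $\Gamma(\theta^*Y_i)[E^*U^*Y_i]$ is the matrix Fisher mean of $|U^*Y_i(g-\bar g)^*|^2$. This mean is at least $\tau(U^*Y_i)^2\operatorname{tr}\Gamma(\theta^*Y_i)$. So Lemma 2.3(i) gives

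$$\frac1n\sum_i\tau(U^*Y_i)^2\operatorname{sech}^2\tau_i\le2m^2. \tag{8}$$

Since $n^{-1}\sum_i|U^*Z_i|^2\le C$, we have $\tau(U^*Y_i)\ge s_m/2$ for all but a proportion $C/K^2$ of the indices. By (8), for any $b>0$ the proportion $\rho$ of indices with $\tau_i<b$ is at most $C\cosh^2(b)/K^2$.

For a unit vector $u$ with $u^*\mu=0$, Lemmas 2.3(i) and 4.1 now give

$$u^*(A_n(\theta)+I)u=\frac1n\sum_iu^*Z_iD(\theta^*Y_i)Z_i^*u\le C\{b^{-1}+\varepsilon^2+\rho\log(e/\rho)\}.$$

Choose $b$, then $K$, and then the constant in the theorem, so that the right side is at most $1/2$ and $\rho<1$.

As $\rho<1$, some $\tau_i$ is positive, so $\theta$ has rank $m$. The matrix $A_n(\theta)$ is negative definite on a subspace of codimension $m$, and it annihilates the columns of $\theta$. Hence $A_n(\theta)\le0$, with kernel exactly the column space of $\theta$. By (5), $\theta\theta^*$ maximizes $f_n$ over the cone, and the range of every maximizer lies in that column space.

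Suppose that there were a second maximizer. Then $f_n$ would be constant on the segment joining the two. By analyticity it would be constant on the whole intersection of their line with the cone. The line leaves the cone in at least one direction, and does so at a matrix of rank less than $m$. This gives a global maximum of $\ell_n$ of rank less than $m$, whereas every second-order critical point has rank $m$. So the maximizer is unique, and (i) follows.

*Convergence of EM.* The map $T_n$ is the gradient of the convex function $\ell_n(\theta)+|\theta|^2/2$. Consequently

$$\ell_n(T_n\theta)-\ell_n(\theta)\ge\tfrac12|T_n\theta-\theta|^2=\tfrac12|\nabla\ell_n(\theta)|\,|T_n\theta-\theta|.$$

The iterates are bounded by (7), and $\ell_n$ is real analytic. A bounded sequence satisfying such an ascent inequality for an analytic function converges to a single point ([1], Theorem 3.2). The limit is a fixed point of $T_n$, and hence critical.

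Almost surely the columns of the $Y_i$ span $\mathbb K^p$. Since $\Gamma>0$, the derivative $I+\nabla^2\ell_n$ of $T_n$ is then nonsingular everywhere. For a $C^1$ map with this property, the starting points whose iterates converge to a fixed point with an eigenvalue greater than 1 form a null set ([15], Theorem 2). So for almost every start the limit is second-order critical, and (ii) follows from (i). □

**5. Inference.**

5.1. *Asymptotic distributions.* Let $\hat\theta$ be the maximum likelihood estimate aligned with $\mu$, and let $\mathcal I=-\nabla^2\ell(\mu)$ be the Fisher information. The operator $\mathcal I$ annihilates the directions tangent to $\mu G$. We invert it on their orthogonal complement

$$\mathcal H=\{V:\mu^*V\text{ is Hermitian}\}.$$

Write $Q=Q(\mu)$, computed after scaling to $\sigma=1$. This $m\times m$ matrix depends only on $\mu^*\mu/\sigma^2$.

THEOREM 5.1. *Let $\sigma$ and the nonsingular matrix $\mu^*\mu$ be fixed, and let $p\to\infty$ and $n/p\to\infty$. Then*

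$$\big|\hat\theta-\mu-\mathcal I^{-1}\nabla\ell_n(\mu)\big|=O_P(p/n),\qquad \frac np\,d(\hat\theta,\mu)^2\xrightarrow{P}\beta\sigma^2\operatorname{tr}Q^{-1}.$$

*Moreover, for any deterministic unit vectors $u_p$ with $u_p^*\mu=0$,*

$$\sqrt n\,u_p^*\hat\theta\xrightarrow{D}\sigma\,wQ^{-1/2},$$

*where $w$ is a standard Gaussian row vector in $\mathbb K^m$.*

PROOF. Take $t=p$ and $V=\hat\theta-\mu\in\mathcal H$. Then $|V|=O_P(\varepsilon)$ by Theorem 4.3. As $\Gamma$ is Lipschitz, $\nabla^2\ell$ is Lipschitz with a constant independent of $p$. Lemma 4.2 and the equation $\nabla\ell_n(\hat\theta)=0$ therefore give

$$\mathcal IV=\nabla\ell_n(\mu)+O_P(\varepsilon^2).$$

By invariance $\nabla\ell_n(\mu)\in\mathcal H$. By Lemmas 3.1(iv) and 2.4(i), $\mathcal I\ge c$ on $\mathcal H$. This proves the expansion.

Let $\Pi$ project onto the orthogonal complement of the columns of $\mu$. Differentiating Lemma 3.1(iii) at $\mu$ gives $\Pi\mathcal IV'=\Pi V'Q$ for all $V'$. In particular, $\mathcal I$ commutes with $\Pi$.

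The matrix $(I-\Pi)\nabla\ell_n(\mu)$ is an average of independent centered terms with bounded second moments. Hence $(I-\Pi)V=O_P(n^{-1/2}+\varepsilon^2)=o_P(\varepsilon)$.

Put $\bar g_i=\bar g(\mu^*Y_i)$ and $Q_n=n^{-1}\sum_i\bar g_i\bar g_i^*$, so that $Q_n\xrightarrow{P}Q$. The $\bar g_i$ are independent of the $\Pi Z_i$. So, given the $\bar g_i$,

$$\Pi\nabla\ell_n(\mu)=\frac1n\sum_i\Pi Z_i\bar g_i^*$$

has the distribution of $n^{-1/2}\Pi ZQ_n^{1/2}$. Since $Z^*\Pi Z/p\xrightarrow{P}\beta I$, it follows that

$$\frac np\,V^*\Pi V\xrightarrow{P}\beta Q^{-1}. \tag{9}$$

Taking traces gives the second assertion.

The estimate is unique with probability tending to 1, and it is equivariant under isometries of $\mathbb K^p$ that fix the columns of $\mu$. So we may replace $u_p$ by $\Pi z/|\Pi z|$, where $z$ is an independent standard Gaussian vector. Given the data, $z^*\Pi V$ is distributed as $w(V^*\Pi V)^{1/2}$. The last assertion follows from (9) and $|\Pi z|^2/p\xrightarrow{P}\beta$. □

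Thus the estimator attains the information bound in these directions under the sole growth condition $n/p\to\infty$. With known orientations $Q$ would be replaced by $I$, so $Q^{-1}$ measures the cost of not knowing them.

5.2. *Unknown noise level.* Suppose that the likelihood is formed with an estimate $\hat\sigma^2$ in place of $\sigma^2=1$. In the variable $\theta/\hat\sigma^2$, the only change to $\ell_n$ is that the term $|\theta|^2/2$ is multiplied by $\hat\sigma^2$. This shifts $A_n$ and $\nabla^2\ell_n$ by $(1-\hat\sigma^2)I$ and divides the EM map by $\hat\sigma^2$. The proof of Theorem 4.4 therefore applies whenever $|\hat\sigma^2/\sigma^2-1|=O(\varepsilon)$.

For $p>m$ such an estimate is the mean of the $p-m$ smallest eigenvalues of $(\beta mn)^{-1}\sum_iY_iY_i^*$, proposed in [21]. These eigenvalues are at most the largest eigenvalue of $(\beta mn)^{-1}\sum_iZ_iZ_i^*$, and at least the smallest eigenvalue of the centered version of that matrix. Both bounds are $1+O(\varepsilon)$ with probability at least $1-Ce^{-t}$.

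**6. Discussion.** For the Gaussian size-and-shape model, the nonconcavity of the likelihood does no harm once the sample size satisfies (2). This includes the proportional regime $n/p\to\gamma$ for all sufficiently large $\gamma$, with error bounds which hold in finite samples.

In three dimensions our likelihood identifies a configuration with its mirror image. If the $g_i$ are known to be proper rotations, handedness can be recovered afterwards. For a fixed $p\times m$ matrix $U$, independence of the columns of $Y_i$ gives $E\det(U^TY_i)=\det(U^T\mu)$. So the average of $\det(\hat\theta^TY_i)$ over held-out data estimates the required sign. We have not determined the local maxima of the likelihood obtained by integrating over $SO(3)$, nor those of the likelihood in which scale is also removed.

Three further questions remain open here. We have not identified the smallest ratio $n/p$ for which the maximum is unique. We give no bound on the number of EM iterations from a random start, of the kind obtained in [22] for $m=1$. Finally, the results do not cover $n<p$, the situation of the cortical surface data in [4].
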